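# A SHORT PROOF OF THE MEAN-FIELD LIMIT FOR MULTI-CLASS TRANSMISSIONS IN STOCHASTIC NETWORKS

Claude

*Autonomous unpublished manuscript*

Graham and Robert showed that, in a network shared by many self-adaptive connections of several classes, the connections become independent and follow a nonlinear stochastic differential equation. A short, self-contained proof of this theorem is given. Two coupled connections are compared only until one of them suffers a loss that the other avoids. This yields a stability estimate whose constant is quadratic in the initial state instead of exponential. By exchangeability, the estimate has to be applied only to a fixed number of connections. The argument treats an arbitrary time interval in one step and both types of loss rates together. It also replaces the exponential and Gaussian moment assumptions by a bound on second moments.

**1. Introduction.** Under an additive increase, multiplicative decrease algorithm such as that of TCP, the throughput of a connection grows until a loss occurs, and is then cut by a fixed factor. A Markovian description of a single connection is obtained in Dumas, Guillemin and Robert [5]. In the network model of Graham and Robert [9], the growth and loss rates of a connection depend on its class and on the loads of the nodes, which are weighted sums of all the throughputs. Their main result, Theorem 5.1 of [9], is the mean-field limit of this model for exchangeable and chaotic initial data.

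*Earlier proofs.* The difficulty is that both the size and the rate of the jumps are unbounded, so that the Lipschitz theory of Graham [8] does not apply. In [9], Gronwall's lemma is applied to the expected distance between two solutions, with a coefficient that grows with the initial state. This coefficient ends up in an exponential. Exponential or Gaussian moments are therefore assumed, according to the form of the loss rate, and the results are proved on a short time interval and then iterated. The convergence proof also uses an auxiliary nonlinear system for each size of the network, a partition of the classes into blocks, and a covariance computation. The same scheme is followed for intermittent connections in Graham and Robert [10].

Erny [7] studies general single-class equations with locally Lipschitz coefficients by truncation and Osgood's lemma, again under exponential moments. McDonald and Reynier [12] analyze a single buffer with delays and bounded initial states.

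*Two observations.* The proof below rests on the following facts.

(1) *Common losses bring two connections closer.* Up to their first unshared loss, the distance between two connections is controlled, path by path, by the drift alone. The loss rate is needed only to bound the probability that an unshared loss occurs, so it never enters an exponential.

(2) *A class average is at least as concentrated as a sample average.* By exchangeability, the $L^1$ error of the average over a class is at most that of the average over $m$ of its members. These $m$ connections can be compared directly with $m$ independent copies of the limit. The size of the network is sent to infinity first, and then $m$.

Both have antecedents. Driving particles and their limits by the same noise is the coupling method of Sznitman [14], and synchronous couplings of TCP processes appear in Chafaï, Malrieu and Paroux [4] and Bardet et al. [2]. The first time at which two coupled jump processes split is used for total variation bounds by Durmus, Guillin and Monmarché [6] and Monmarché [13]. There the processes coincide until they split, whereas here their drifts differ and they only remain close. The inequality in (2) is a form of the classical reverse martingale property of exchangeable averages (see Aldous [1]). The contribution of this paper is to combine these ideas into a short proof. No result of [9] is used.

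*Outline of the paper.* Section 2 describes the model. Section 3 proves the stability estimate and deduces that the nonlinear equation is well posed. Section 4 proves the mean-field limit, Theorem 4.1, which contains Theorem 5.1 of [9].

**2. The network and its scaling.** There are $J$ nodes and $K$ classes, with $N_k$ connections in class $k$. Set $N=(N_1,\dots,N_K)$ and $|N|=N_1+\cdots+N_K$. The data are a nonnegative matrix $(A_{jk})$ and, for each class, a factor $r_k\in[0,1]$, a growth rate $a_k$ and a loss rate $b_k$. Both rates are functions from $\mathbb R_+\times\mathbb R_+^J$ to $\mathbb R_+$.

*Notation and assumptions.* The maximum norm is denoted by $\|\cdot\|$, and $\|x\|_t=\sup_{s\le t}\|x(s)\|$ for a path $x$. Let $\alpha=1+\sum_{j,k}A_{jk}$. The following condition is in force throughout.

CONDITION (L). The functions $a_k$ are bounded by a constant $\|a\|$, and there is $L\ge1$ such that, for all $k$, $w$, $w'$, $u$, $u'$,

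$$
\begin{aligned}
|a_k(w,u)-a_k(w',u')|&\le L\,\big(|w-w'|+\|u-u'\|\big),\\
|b_k(w,u)-b_k(w',u')|&\le L\,(1+w'+\|u\|)\,\big(|w-w'|+\|u-u'\|\big).
\end{aligned}
$$

In [9], the $a_k$ are bounded and Lipschitz, and Condition (C) of that paper allows two cases:

- the $b_k$ are Lipschitz, and the initial states have a uniformly bounded exponential moment;
- $b_k(w,u)=w\beta_k(u)$ with $\beta_k$ Lipschitz, and the initial states have a uniformly bounded Gaussian moment.

In both cases second moments are bounded and Condition (L) holds. For the second case, write

$$
w\beta_k(u)-w'\beta_k(u')=(w-w')\beta_k(u)+w'\big(\beta_k(u)-\beta_k(u')\big).
$$

*A connection under a given load.* All Poisson processes below live on $\mathbb R_+^2$, have intensity $dz\,dt$, and are Poisson with respect to a common filtration $(\mathcal F_t)$. Initial states are $\mathcal F_0$-measurable, and $\mathbb E^0$ and $\mathbb P^0$ denote conditioning on $\mathcal F_0$. The compensation formula (Jacod and Shiryaev [11], Theorem II.1.8) states that, for such a process $\mathcal N$ and any nonnegative predictable $H$,

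$$
\mathbb E^0\iint H(z,s)\,\mathcal N(dz,ds)=\mathbb E^0\iint H(z,s)\,dz\,ds .
$$

A *load* is an adapted càdlàg process $u$ with values in $\mathbb R_+^J$. A class $k$ connection under the load $u$ is an adapted solution of

$$
(\mathcal E_{k,u})\qquad dX(t)=a_k(X(t),u(t))\,dt-(1-r_k)X(t-)\int\mathbf 1_{\{0\le z\le b_k(X(t-),u(t-))\}}\,\mathcal N(dz,dt).
$$

A point of $\mathcal N$ for which the indicator equals $1$ is called a *loss*. It multiplies $X$ by $r_k$, so that every solution satisfies

$$
0\le X(t)\le X(0)+\|a\|t. \tag{2.1}
$$

*The scaled network.* Let $(\mathcal N_{n,k})$ be independent Poisson processes. The network is the system $W^N=(W^N_{n,k},\,1\le n\le N_k,\,1\le k\le K)$ in which $W^N_{n,k}$ solves $(\mathcal E_{k,\overline U^N})$ driven by $\mathcal N_{n,k}$, where

$$
\overline U^N_j(t)=\sum_{k=1}^K A_{jk}\frac{N_k}{|N|}\,\overline W^N_k(t),\qquad \overline W^N_k(t)=\frac1{N_k}\sum_{n=1}^{N_k}W^N_{n,k}(t). \tag{2.2}
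$$

This is equation (3.5) of [9].

By (2.1), the loss rates on $[0,T]$ are bounded by some finite $\lambda$ depending on the initial state. Only Poisson points in $[0,\lambda]\times[0,T]$ can be losses. Almost surely they are finite in number and occur at distinct times, and between them the system follows a Lipschitz differential equation. Examining these points in chronological order gives existence and pathwise uniqueness. The solution is a measurable function of the initial state and the Poisson processes, and this function commutes with permutations within each class. The same construction solves $(\mathcal E_{k,u})$ when $u$ is deterministic and continuous.

**3. Stability and the nonlinear limiting equation.** Fix a probability vector $(p_k)$ and independent Poisson processes $\mathcal N_1,\dots,\mathcal N_K$. The nonlinear equation for $W=(W_1,\dots,W_K)$ requires that each $W_k$ solve $(\mathcal E_{k,u_W})$ driven by $\mathcal N_k$, where

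$$
u_{W,j}(t)=\sum_{k=1}^K A_{jk}\,p_k\,\mathbb E(W_k(t)),\qquad 1\le j\le J. \tag{3.1}
$$

*The first unshared loss.* In the next estimate the loads may be random and may depend on the driving Poisson process, as $\overline U^N$ does.

PROPOSITION 3.1. *Let $X$ and $X'$ solve $(\mathcal E_{k,u})$ and $(\mathcal E_{k,u'})$ with the same Poisson process, and assume that $\|u\|_T\le R$ for a constant $R$. Then, for $t\le T$,*

$$
\mathbb E^0\|X-X'\|_t\le C\,(1+X(0))^2\Big(|X(0)-X'(0)|+\int_0^t\mathbb E^0\|u(s)-u'(s)\|\,ds\Big), \tag{3.2}
$$

*where $C=(3+R)(1+\|a\|T)^2Le^{LT}$.*

PROOF. Let $\delta=|X(0)-X'(0)|$ and $Z=1+X(0)+\|a\|T$. If $\delta>1$, then (2.1) gives $\|X-X'\|_T\le Z\delta$, which implies (3.2). One may therefore work on the event $\{\delta\le1\}\in\mathcal F_0$, where both processes stay in $[0,Z]$ up to time $T$.

Let $\tau$ be the first time at which exactly one of the two processes has a loss, and set

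$$
G(t)=\delta+L\int_0^{t\wedge\tau}\big(|X(s)-X'(s)|+\|u(s)-u'(s)\|\big)\,ds .
$$

A common loss multiplies $X-X'$ by $r_k\le 1$. Before $\tau$, the distance can thus increase only through the drifts, and $|X(s)-X'(s)|\le G(s)$ for $s<\tau$. Inserting this bound in the definition of $G$ and applying Gronwall's lemma gives

$$
G(t)\le e^{LT}\Big(\delta+L\int_0^t\|u(s)-u'(s)\|\,ds\Big). \tag{3.3}
$$

The indicator of $\{\tau\le t\}$ counts the Poisson points $(z,s)$ with $s\le t\wedge\tau$ and $z$ between the two loss rates. By the compensation formula and Condition (L),

$$
\mathbb P^0(\tau\le t)=\mathbb E^0\int_0^{t\wedge\tau}|b_k(X(s),u(s))-b_k(X'(s),u'(s))|\,ds\le(1+Z+R)\,\mathbb E^0G(t).
$$

Since $\|X-X'\|_t\le G(t)+Z\mathbf 1_{\{\tau\le t\}}$, it follows that

$$
\mathbb E^0\|X-X'\|_t\le\big(1+Z(1+Z+R)\big)\,\mathbb E^0G(t)\le(3+R)Z^2\,\mathbb E^0G(t).
$$

Together with (3.3) and $Z\le(1+\|a\|T)(1+X(0))$, this proves (3.2). □

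*Existence and uniqueness.* The constant in (3.2) is integrable as soon as $X(0)$ has a second moment, so a plain contraction argument applies.

THEOREM 3.2. *If $\mathbb E\|W_0\|^2<\infty$, the nonlinear equation (3.1) has a pathwise unique solution $W$ starting at $W_0$. The function $u_W$ is continuous and depends only on the laws of the coordinates of $W_0$. If these coordinates are independent, so are $W_1,\dots,W_K$.*

PROOF. Fix $T>0$ and let $R=\alpha(\mathbb E\|W_0\|+\|a\|T)$. Let $\mathcal U$ be the set of continuous functions from $[0,T]$ to $[0,R]^J$. For $u\in\mathcal U$, let $X^u_k$ solve $(\mathcal E_{k,u})$ with initial state $W_{0,k}$ and Poisson process $\mathcal N_k$, and put $\Psi(u)=u_{X^u}$.

These processes satisfy (2.1) and almost surely do not jump at any given time. Hence $\Psi(u)\in\mathcal U$ by dominated convergence. For the same reason, $u_W\in\mathcal U$ for any solution $W$. The solutions on $[0,T]$ are thus exactly the processes $X^u$ with $\Psi(u)=u$.

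With $c=\alpha C\,\mathbb E[(1+\|W_0\|)^2]$, Proposition 3.1 gives

$$
\|\Psi(u)(t)-\Psi(u')(t)\|\le c\int_0^t\|u(s)-u'(s)\|\,ds .
$$

So $\Psi$ is a contraction of ratio $1/2$ for the norm $\sup_{t\le T}e^{-2ct}\|u(t)\|$, for which $\mathcal U$ is complete. It has a unique fixed point, and $T$ is arbitrary. Finally, $\Psi$ depends only on the laws of the $W_{0,k}$, and $W_k$ is a function of $(W_{0,k},\mathcal N_k)$. □

REMARK. The continuity estimate (4.7) of [9] is not needed below, but it also follows. Let $W'$ be the solution starting at a square-integrable $W_0'$, with the same Poisson processes. Proposition 3.1 and Gronwall's lemma, applied to $\max_k\mathbb E\|W_k-W'_k\|_t$, give

$$
\mathbb E\|W-W'\|_T\le KCe^{cT}\,\mathbb E\big[(1+\|W_0\|)^2\,\|W_0-W'_0\|\big].
$$

By Hölder's inequality, $KCe^{cT}\le\exp(C'\,\mathbb E[(1+\|W_0\|)^3])$ with $C'$ independent of $W_0$. Bounding the polynomials by exponentials gives (4.7) of [9].

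**4. Convergence to the mean-field limit.** The notation $N\to\infty$ means that $\min_kN_k\to\infty$. The following notions are those of [9].

DEFINITION. A family $(X^N_{n,k},\,1\le n\le N_k,\,1\le k\le K)$ is *multi-exchangeable* if permuting the indices $n$ separately in each class leaves its law unchanged. It is *$P_1\otimes\cdots\otimes P_K$-multi-chaotic* if, for every $m\ge1$, the subfamily with $n\le m$ converges in distribution to $P_1^{\otimes m}\otimes\cdots\otimes P_K^{\otimes m}$ as $N\to\infty$. For processes, the test functions are all the bounded measurable functionals that are continuous for uniform convergence on compact sets.

THEOREM 4.1. *Assume that:*

(1) *$N_k/|N|\to p_k$ as $N\to\infty$, for $1\le k\le K$;*

(2) *the initial states $(W^N_{n,k}(0))$ are multi-exchangeable and $P_{1,0}\otimes\cdots\otimes P_{K,0}$-multi-chaotic;*

(3) *Condition* (L) *holds and $\sup_{N,k}\mathbb E[W^N_{1,k}(0)^2]<\infty$.*

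*Then the nonlinear equation (3.1) with initial law $P_{1,0}\otimes\cdots\otimes P_{K,0}$ has a unique solution $W$, whose law is a product $P_W=P_{W_1}\otimes\cdots\otimes P_{W_K}$. For every $t\ge0$ and every $k$,*

$$
\lim_{N\to\infty}\mathbb E\Big|\frac1{N_k}\sum_{n=1}^{N_k}W^N_{n,k}(t)-\mathbb E(W_k(t))\Big|=0, \tag{4.1}
$$

*and the processes $(W^N_{n,k})$ are multi-exchangeable and $P_W$-multi-chaotic. In particular, for each $n$, the process $(W^N_{n,k},\,1\le k\le K)$ converges in distribution to $W$.*

PROOF. Multi-exchangeability of $W^N$ follows from the construction in Section 2. By Fatou's lemma the $P_{k,0}$ have second moments, so Theorem 3.2 provides $W$ and the product form of its law. Fix $T>0$ and a sequence of values of $N$ going to infinity.

*The coupling.* Write $\xi^N_{n,k}=W^N_{n,k}(0)$, with $\xi^N_{n,k}=0$ for $n>N_k$. By assumption (2), these arrays converge in distribution, for the product topology, to an array of independent variables $\xi_{n,k}$ with laws $P_{k,0}$. Skorohod's theorem states that a weakly convergent sequence of laws on a Polish space can be realized by an almost surely convergent sequence (Billingsley [3], Theorem 6.7). One may thus assume that $\xi^N_{n,k}\to\xi_{n,k}$ almost surely, and hence in $L^1$ by assumption (3). Take the $\mathcal N_{n,k}$ independent of all these variables, which are included in $\mathcal F_0$. The law of each system $W^N$ is unchanged.

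Let $W_{n,k}$ solve $(\mathcal E_{k,u_W})$ with initial state $\xi_{n,k}$ and Poisson process $\mathcal N_{n,k}$. These processes are independent, with laws $P_{W_k}$. Put

$$
D^N_{n,k}(t)=\|W^N_{n,k}-W_{n,k}\|_t,\qquad I^N(t)=\int_0^t\mathbb E^0\|\overline U^N(s)-u_W(s)\|\,ds .
$$

By (2.1), for $t\le T$, the variables $W^N_{n,k}(t)$, $W_{n,k}(t)$ and $D^N_{n,k}(t)$ have $L^2$ norms bounded by a single constant $B$. Proposition 3.1, with $X=W_{n,k}$, $X'=W^N_{n,k}$ and $R=\|u_W\|_T$, gives

$$
\mathbb E^0D^N_{n,k}(t)\le Q_{n,k}\big(|\xi^N_{n,k}-\xi_{n,k}|+I^N(t)\big),\qquad Q_{n,k}=C(1+\xi_{n,k})^2. \tag{4.2}
$$

*Convergence of the class averages.* Consider the bounded measurable function

$$
\eta(t)=\max_k\,\limsup_{N\to\infty}\,\mathbb E\big|\overline W^N_k(t)-\mathbb E(W_k(t))\big|,\qquad t\le T.
$$

Relations (2.2) and (3.1), assumption (1) and Fatou's lemma for bounded functions give

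$$
\limsup_{N\to\infty}\mathbb E\,I^N(t)\le\alpha\int_0^t\eta(s)\,ds. \tag{4.3}
$$

Fix $k$ and $m\le N_k$. The average $\overline W^N_k(t)$ is the arithmetic mean of the averages over all subsets of $m$ connections of class $k$, and these all have the same law. The triangle inequality and the independence of the $W_{n,k}$ therefore yield

$$
\begin{aligned}
\mathbb E\big|\overline W^N_k(t)-\mathbb E(W_k(t))\big|&\le\mathbb E\Big|\frac1m\sum_{n=1}^mW^N_{n,k}(t)-\mathbb E(W_k(t))\Big|\\
&\le\frac1m\sum_{n=1}^m\mathbb E\,D^N_{n,k}(t)+\frac B{\sqrt m}.
\end{aligned} \tag{4.4}
$$

Let $q=1+\max_l\mathbb E\,Q_{1,l}$. The event $H_m=\{Q_{1,k}+\cdots+Q_{m,k}\le qm\}$ belongs to $\mathcal F_0$ and does not depend on $N$. By the law of large numbers, $\mathbb P(H_m^c)\to0$. Using (4.2) on $H_m$ and the Cauchy–Schwarz inequality on its complement, one obtains

$$
\frac1m\sum_{n=1}^m\mathbb E\,D^N_{n,k}(t)\le q\sum_{n=1}^m\mathbb E|\xi^N_{n,k}-\xi_{n,k}|+q\,\mathbb E\,I^N(t)+B\sqrt{\mathbb P(H_m^c)}.
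$$

Insert this in (4.4), let $N\to\infty$ using (4.3), and then let $m\to\infty$. The result is

$$
\eta(t)\le q\alpha\int_0^t\eta(s)\,ds,\qquad t\le T.
$$

By Gronwall's lemma $\eta=0$, which is (4.1).

*Convergence of the paths.* Now (4.3) gives $\mathbb E\,I^N(T)\to0$. By (4.2), $\mathbb E^0D^N_{n,k}(T)$ tends to $0$ in probability for each $(n,k)$. Since it is bounded in $L^2$,

$$
\lim_{N\to\infty}\mathbb E\,\|W^N_{n,k}-W_{n,k}\|_T=0. \tag{4.5}
$$

As $T$ is arbitrary, every subsequence has a further subsequence along which $(W^N_{n,k},\,n\le m,\,k\le K)$ converges to $(W_{n,k},\,n\le m,\,k\le K)$ almost surely, uniformly on compact sets. The limit has law $P_{W_1}^{\otimes m}\otimes\cdots\otimes P_{W_K}^{\otimes m}$, and multi-chaoticity follows by dominated convergence. □

The convergence of the empirical measures $\Lambda^N_k=N_k^{-1}\sum_n\delta_{W^N_{n,k}}$, which is Corollary 5.2 of [9], is obtained in the same way.

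COROLLARY 4.2. *Under the assumptions of Theorem 4.1, $\Lambda^N_k$ converges in probability to $P_{W_k}$, for the weak topology on probability measures on the Skorohod space $\mathcal D(\mathbb R_+,\mathbb R_+)$.*

PROOF. Let $F$ be bounded and continuous on the Skorohod space. The argument for (4.4), applied to the variables $F(W^N_{n,k})$, gives

$$
\mathbb E\big|\Lambda^N_k(F)-P_{W_k}(F)\big|\le\frac1m\sum_{n=1}^m\mathbb E\big|F(W^N_{n,k})-F(W_{n,k})\big|+\frac{\sup|F|}{\sqrt m}.
$$

By (4.5), the right-hand side vanishes when $N\to\infty$ and then $m\to\infty$. This suffices, because a basic weak neighborhood of $P_{W_k}$ involves only finitely many functions $F$. □
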